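\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oF}{\overline{\mathbb{F}}_p}
\newcommand{\oL}{\overline{L}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\Ls}{L^{\mathrm{sep}}}
\newcommand{\fin}{\Omega_{\mathrm{fin}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ls}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
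\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Polynomial equations on $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an abelian $t$-module over a global function field and let $X\subset E$ be a subvariety. We prove a height inequality, linear in the genus and with computable constants, for the points of $X$ that are divisible by a fixed power of $t$ and lie on no coset of positive dimension in $X$. When $E$ is pure, for instance a power of a Drinfeld module, we deduce an algorithm that finds all $\mathbb{F}_q[t]$-linear combinations of finitely many given points that lie on $X$. This is an effective form of Denis's Mordell--Lang conjecture for finitely generated modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed subvariety of a semiabelian variety over a number field, and let $P_1,\dots,P_\ell$ be algebraic points of the ambient group. For which integers $n_i$ does $n_1P_1+\cdots+n_\ell P_\ell$ lie on $X$? For $X=\{0\}$ one is asking for the linear relations among the points, and Masser \cite{Mas88} bounded a set of generators for them. For arbitrary $X$, Faltings \cite{Fal94} and Vojta \cite{Voj96} showed that the solutions form finitely many cosets, but their proofs do not bound the size of the solutions. The purpose of this article is to answer the analogous question for Anderson $t$-modules effectively.

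\subsection{Main Results}
Let $L$ be a finite extension of $\FF_q(\theta)$, of characteristic $p$, and let $E=(\GG_a^d,\phi)$ be a $t$-module over $L$. Given $P_1,\dots,P_\ell\in E(\oL)$ and a Zariski closed subset $X\subset E$ defined over $\oL$, we write $\Gamma$ for the $\FF_q[t]$-module generated by the $P_j$, and set
\[
\mathcal{R}(X):=\{(a_1,\dots,a_\ell)\in\FF_q[t]^{\oplus\ell}\mid \phi_{a_1}(P_1)+\cdots+\phi_{a_\ell}(P_\ell)\in X\}.
\]
Chen, Huang and Namoijam \cite[Thm.~1.1.3]{CHN26} gave an algorithm that computes generators of the module $\mathcal{R}(\{0\})$ for every $t$-module. We treat arbitrary $X$. Some hypothesis on $E$ is now necessary (Example~\ref{Ex:Denef}), and we assume from now on that $E$ is abelian.

A connected algebraic subgroup of $E$ is called \emph{special} if it is stable under $\phi_{t^N}$ for some $N\geq1$. Special subgroups are stable under $A_0:=\FF_q[t^{N_0}]$, where $N_0$ is the least power of $p$ for which the differential $\partial\phi_{t^{N_0}}$ is scalar (Lemma~\ref{Lem:Special}). For products of Drinfeld modules, $A_0=\FF_q[t]$. We will use the following condition.
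\begin{itemize}
\item[(P)] Over $\oL$, the $t$-module $E$ is an iterated extension of pure abelian $t$-modules, and the quotient of two distinct weights of $E$ is never a power of $p$.
\end{itemize}
Every pure abelian $t$-module satisfies (P). This includes all powers of a Drinfeld module and of a tensor power of the Carlitz module.

\begin{theorem}\label{Thm:Algorithm}
Assume \textup{(P)}. There is an algorithm which, given $L$, $E$, $P_1,\dots,P_\ell$ and equations for $X$, computes finitely many points $x_i\in\Gamma$ and special subgroups $S_i$ (possibly zero) such that $x_i+S_i\subset X$ and
\[
X\cap\Gamma=\bigcup_i\big(x_i+(S_i\cap\Gamma)\big).
\]
It also writes $\mathcal{R}(X)$ as an explicit finite union of cosets of $A_0$-submodules. In particular, it decides whether $\mathcal{R}(X)$ is empty.
\end{theorem}

The algorithm rests on a height inequality that holds for every abelian $t$-module and involves no finitely generated module. Let $h$ be the logarithmic Weil height, and let $\delta(y)$ be the normalized degree of the different of the field generated by $y$ (see \S\ref{SS:Heights}). Up to a bounded term, $\delta(y)$ is twice the genus of that field divided by its degree.

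\begin{theorem}\label{Thm:Height}
Let $E$ be any abelian $t$-module over $L$ and let $D\geq1$. One can compute an integer $m=m(E,L,D)$ with the following property. Let $X\subset E$ be the zero set of a tuple $f$ of polynomials over $\oL$ of degree at most $D$. If $y\in E(\Ls)$ and $x:=\phi_{t^m}(y)$ lies on $X$, then either
\[
h(x)\leq m\big(h(f)+\delta(y)+1\big),
\]
or $x+S\subset X$ for a connected algebraic subgroup $S\neq0$. If \textup{(P)} holds, then $S$ can be taken from a computable finite list of special subgroups that depends only on $E$, $L$ and $D$.
\end{theorem}

This is an inequality of Vojta type for the \'etale cover $\phi_{t^m}^{-1}(X)$ of $X$. Let $X^\circ$ be the set of points of $X$ for which the second alternative fails, with $S$ restricted to the finite list when (P) holds.

\begin{corollary}\label{Cor:Height}
In the setting of Theorem~\ref{Thm:Height}, the following hold.
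\begin{enumerate}
\item For every finite separable extension $L'/L$ and every $P_0\in E(\oL)$, the set $X^\circ\cap\big(P_0+\phi_{t^m}(E(L'))\big)$ is finite.
\item There is a computable constant $C=C(E,L,D)$ such that, for every $\ell$ and every $P=(P_1,\dots,P_\ell)\in E(\Ls)^\ell$, all $x\in X^\circ\cap\Gamma$ satisfy
\[
h(x)\leq C\big(h(f)+h(P)+\delta(P)+1\big).
\]
\item If $X=X^\circ$, then $X\cap\Gamma$ is finite and computable, whether or not \textup{(P)} holds.
\end{enumerate}
\end{corollary}

Part (1) lies outside the Mordell--Lang setting: already for a Drinfeld module, $\phi_{t^m}(E(L))$ has infinite rank \cite{Poo95}.

Denis \cite{Den92} conjectured an analogue of the Mordell--Lang theorem for $t$-modules. For powers of a Drinfeld module, Scanlon \cite{Sca02} proved the torsion case. Ghioca \cite{Ghi05,Ghi10} proved finiteness when $X$ contains no coset of positive dimension and the Drinfeld module cannot be defined over a global function field. Over global function fields, Ghioca and Tucker \cite{GT08} treated modules $\Gamma$ of rank one by the method of Skolem and Chabauty. In higher dimension the conjecture must allow subgroups that are stable only under a power of $t$, as Demangos \cite{Dem15} observed. Saettone \cite{Sae26} recently proved the corrected torsion case for pure uniformizable modules, following \cite{BNS26}. Effective Mordell--Lang theorems in characteristic $p$ are known for tori \cite{AB12,DM12} and for isotrivial semiabelian varieties \cite{BGM20}, where Frobenius is an endomorphism of the group. For $t$-modules, we know of no earlier height bound or algorithm for a general $X$, even when $E$ is the square of the Carlitz module.

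Our constants are obtained by a search that we prove to terminate, and we give no closed formula for them. We do not treat division hulls of $\Gamma$, or base fields of higher transcendence degree.

\subsection{Strategy and Organization}
A power of $\phi_t$ is conjugate to a diagonal matrix of powers of Frobenius, by a matrix $u$ of Laurent series in $\tau^{-1}$. Consequently a point $x=\phi_{t^m}(y)$ with $m$ large is a sum $\sum_j u_jc_j$ up to an error of much smaller height. Here the $u_j$ are the first coefficients of $u$, and the $c_j$ are $p^k$-th powers with $k$ large, so that they behave like constants. The main step is to apply a Galois automorphism to the $u_j$ while keeping the $c_j$ fixed, and to show by Riemann--Roch that the resulting point is again close to $X$. This produces many points of $X$ near $x$. Their differences must stabilize a subvariety through $x$, and the Galois action is large enough to force that subvariety to be a coset.

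The Galois representation defined by $u$ goes back to Drinfeld and J.-K.~Yu; see \cite{Zyw16,MP25}. We need no open image theorem for it. Treating high $p$-th powers as constants is familiar from \cite{Hru96}, and the stabilizer step is a form of Mumford's gap principle \cite{Mum65}. We carry out the argument in an ultraproduct, with heights rescaled as in the theory of globally valued fields \cite{BH22}. Only an explicit list of first-order properties of heights is used, so G\"odel's completeness theorem makes the constants computable. This way of obtaining bounds is modelled on \cite{vdDS84}.

Section~2 contains the background on $t$-modules and the list of properties of heights. In \S3.1 we reduce Theorem~\ref{Thm:Height} to a limit statement, which is proved in \S\S3.2--3.4. Section~4 gives the algorithm and some examples.

\section{Notation and Preliminaries}

\begin{center}
\begin{tabular}{l@{\ $=$\ }p{10.5cm}}
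$\oL$, $\Ls$ & an algebraic closure of $L$, and the separable closure of $L$ in it.\\
$L_0$ & $L\oF$, a function field over $\oF$ whose genus we denote by $g_L$.\\
$\eta$ & a fixed element of $L$ that is not a $p$-th power in $L$.\\
$\tau$ & the $p$-th power map, acting coordinatewise on tuples.\\
$\ls{k}{\tau^{-1}}$ & the skew field of Laurent series over a perfect field $k$, with $\tau a=a^p\tau$.
\end{tabular}
\end{center}

For a matrix $A$ over $\ls{k}{\tau^{-1}}$, we let $\deg A$ be the largest $\tau$-degree of an entry. The truncation $A_M$ is obtained by discarding all terms of degree less than $-M$. Algebraic subgroups are always reduced.

\subsection{Anderson $t$-modules}
A $t$-module over $L$ is given by an $\FF_q$-linear element $\phi_t\in\Mat_d(L[\tau])$ whose constant term $\partial\phi_t$ has $\theta$ as its only eigenvalue \cite{And86}. Its motive is $\cM:=\Mat_{1\times d}(\oL[\tau])$, on which $t$ acts by right multiplication by $\phi_t$. The $t$-module is \emph{abelian} if $\cM$ is finitely generated over $\oL[t]$. Since we use the $p$-th rather than the $q$-th power map, $\cM$ is the usual motive of the restriction of $E$ to $\FF_p[t]$. This affects neither the property of being abelian nor the ratios of the weights.

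The next lemma is known in substance (compare \cite{Mau21}). We include a proof because we also need it for reductions of $E$.

\begin{lemma}\label{Lem:Normal}
Let $k$ be algebraically closed of characteristic $p$. Let $t$ act on $\cM=\Mat_{1\times d}(k[\tau])$ by right multiplication by $\Phi\in\Mat_d(k[\tau])$, and assume that $\cM$ is finitely generated over $k[t]$. Then $\cM$ is free over $k[t]$, and $\widehat\cM:=\cM\otimes_{k[t]}\ls{k}{1/t}$ is identified with $\Mat_{1\times d}(\ls{k}{\tau^{-1}})$ as a topological $k[t,\tau]$-module. Moreover, there are positive integers $s,r_1,\dots,r_d$ and $u\in\GL_d(\ls{k}{\tau^{-1}})$ with
\[
\Phi^s=u\,\diag(\tau^{r_1},\dots,\tau^{r_d})\,u^{-1}.
\]
\end{lemma}

\begin{proof}
The $k[t]$-torsion of $\cM$ is a $k[\tau]$-submodule of finite dimension over $k$, hence zero. In a $k[t]$-basis, the determinant of $\tau$ is nonzero of degree $\dim_k\cM/\tau\cM=d$. By the Dieudonn\'e--Manin classification \cite[App.~B]{Lau96}, $\widehat\cM$ has a basis $(e_i)$ with $\tau^ne_i=t^{s_i}e_i$ for some integers $n\geq1$ and $s_i$. Comparing determinants gives $\sum s_i=nd$.

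If $s_i\leq0$, then the $e_i$-coordinate is bounded on $\cM$, because $\cM$ is finitely generated over $k[\tau^n]$. This is impossible, as these coordinates form a nonzero $k[t]$-module. So all $s_i>0$, the operator $\tau^{-1}$ is topologically nilpotent, and $\widehat\cM$ is a vector space over $\ls{k}{\tau^{-1}}$. The $nd$ vectors $t^je_i$ with $0\leq j<s_i$ form a basis over $\ls{k}{\tau^{-n}}$, so the dimension over $\ls{k}{\tau^{-1}}$ is $d$. Since $\widehat\cM$ is the sum of $\cM$ and a bounded set, a linear form vanishing on $\cM$ has bounded image and is zero. Thus the standard basis of $\cM$ is a basis of $\widehat\cM$.

Finally, let $s$ be a common multiple of the $s_i$. Then $t^s$ acts on $t^je_i$ as $\tau^{ns/s_i}$. Choose a $\ls{k}{\tau^{-1}}$-basis among these vectors and take it as the rows of $u^{-1}$.
\end{proof}

The numbers $s/r_i$, that is, the slopes $s_i/n$, are the \emph{weights}. The $t$-module is \emph{pure} if they are all equal.

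\begin{lemma}\label{Lem:Special}
Let $S$ be a special subgroup of $E$ over an algebraically closed field containing $\oL$. Then $S$ is defined over $\oL$ and is stable under $A_0$. The quotient $E/S$ is an abelian $t^{N_0}$-module over $\FF_p$, and it satisfies \textup{(P)} if $E$ does.
\end{lemma}

\begin{proof}
Suppose that $S$ is stable under $b=t^N$, where we may assume $N_0\mid N$. A connected subgroup of $\GG_a^d$ is a direct factor, and both factors are powers of $\GG_a$. The motives of $S$ and $E/S$ are a quotient and a submodule of $\cM$, so both are abelian $b$-modules. Condition (P) passes to $E/S$: intersect its motive with a filtration of $\cM$ that has pure quotients.

For $a\in A_0$, the map $S\to E/S$ induced by $\phi_a$ commutes with $b$ and has differential zero. If it were nonzero, its lowest term $B\tau^j$ would have $j\geq1$ and $\theta^NB=\theta^{Np^j}B$, which is absurd. So $S$ is stable under $A_0$.

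Let $S'$ be the identity component of the Zariski closure of the $b$-power torsion of $S$. It is defined over $\oL$, because these torsion points are. The \'etale map $\phi_b$ is surjective on $S'$, so $S/S'$ has finite $b$-power torsion. An abelian $b$-module over $\FF_p$ whose motive has rank $\varrho$ has $p^{\varrho n}$ points killed by $b^n$. Hence $S/S'$ has rank zero, and $S=S'$.
\end{proof}

\subsection{Background on heights}\label{SS:Heights}
For a tuple $z=(z_1,\dots,z_n)$ with entries in a finite extension $L'$ of $L_0$, put
\[
h(z):=\frac1{[L':L_0]}\sum_{v}\max\{0,-\ord_v(z_1),\dots,-\ord_v(z_n)\},
\]
where $v$ runs through the places of $L'/\oF$. The height of a matrix, or of a tuple of polynomials, is the height of the tuple of all its coefficients. If $z$ is separable, $\delta(z)$ is the degree of the different of $L_0(z)/L_0$ divided by $[L_0(z):L_0]$. In general we set $\delta(z):=\delta(\tau^kz)$ for $k$ large.

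\begin{lemma}\label{Lem:Axioms}
Put $\Omega=\oL$ and $\Omega_k=(\Ls)^{p^k}$. The following hold for tuples, polynomials and matrices over $\Omega$.
\begin{itemize}
\item[(H1)] $h(z,z')\leq h(z)+h(z')$ and $h(\tau z)=p\,h(z)$. For a polynomial map $f$ of degree at most $D$, we have $h(f(z))\leq Dh(z)+h(f)$.
\item[(H2)] $\delta(z,z')\leq\delta(z)+\delta(z')$ and $\delta(\tau z)=\delta(z)$. For a polynomial map $f$ with coefficients in $L$, we have $\delta(f(z))\leq\delta(z)$.
\item[(H3)] If a tuple $f$ of polynomials of degree at most $D$ in $n$ variables has a common zero, then it has one with $h(z)\leq\kappa(n,D)h(f)$. The integer $\kappa(n,D)$ is computable and does not depend on the number of polynomials.
\item[(H4)] Let $k\geq0$ and $c\in\Omega_k^n$, and let $\Lambda$ be a matrix with $\Lambda c=0$. Then there is $U\in\Mat_n(\Omega_k)$ with
\[
\Lambda U=0,\qquad Uc=c,\qquad h(U)\leq n\big(h(\Lambda)+p^k(\delta(c)+g_L)\big).
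\]
\end{itemize}
\end{lemma}

\begin{proof}
(H1) follows from the ultrametric inequality. (H2) follows from the transitivity of the different and the fact that the different of $L'L''/L'$ divides that of $L''/L_0$.

For (H3), we may keep at most $\binom{n+D}{n}$ of the polynomials. By effective elimination over $\FF_p$, the set of first coordinates of the zeros is a Boolean combination of conditions $g(f,z_1)=0$, where the $g$ are polynomials over $\FF_p$ of computable degree. This set therefore contains either an element of $\oF$ or a root of a nonzero polynomial $g(f,\cdot)$. Such a root has height at most $\deg(g)h(f)$. Substitute it and use induction on $n$.

For (H4), put $L'=L_0(c)$ and $\mathcal K=(L')^{p^k}$. Then $c\in\mathcal K^n$. By Riemann--Hurwitz, the genus $g'$ of $\mathcal K$ is at most $[L':L_0](\delta(c)+g_L)$. Choose a finite extension $L''/L'$ containing the entries of $\Lambda$. Let $\pi:\mathcal C''\to\mathcal C$ be the morphism of smooth projective curves attached to $L''/\mathcal K$, let $N$ be its degree, and let $\Delta$ be the divisor of poles of $\Lambda$ on $\mathcal C''$. The matrix $\Lambda$ maps $\mathcal O_{\mathcal C}^n$ to a direct sum of copies of $\pi_*\mathcal O(\Delta)$. Let $\mathcal E$ be the image. For a divisor $\Delta'$ on $\mathcal C$ of degree $\lfloor\deg\Delta/N\rfloor+1$ we have $H^0(\mathcal E(-\Delta'))=0$. So Riemann--Roch gives
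\[
\deg\mathcal E\leq n(\deg\Delta/N+g').
\]
The generic fibre of the kernel is $\ker\Lambda\cap\mathcal K^n$, and its Pl\"ucker point has projective height
\[
N\deg\mathcal E/[L'':L_0]\leq n\big(h(\Lambda)+p^kg'/[L':L_0]\big).
\]
Let $U$ be the projection onto this space along a complementary coordinate subspace. Up to sign, the nonzero entries of $U$ are Pl\"ucker coordinates divided by one fixed Pl\"ucker coordinate, which gives the bound.
\end{proof}

We now regard these properties as axioms. Let $\mathsf T$ be the first-order theory of the following structures. They consist of an algebraically closed field $\Omega\supset\oL$, a subfield $\Omega_0\supset\Ls$ with $\eta\notin\Omega_0^p$, an ordered field $\mathsf R$, and functions $h,\delta:\Omega^n\to\mathsf R_{\geq0}$ for all $n$. We require (H1)--(H4), with $\Omega_k:=\Omega_0^{p^k}$. For each $a\in\oL$ we also require that $h(a)$ and $\delta(a)$ be at most a computed integer bound for their true values. The language is countable, the axioms are recursively enumerable, and $(\oL,\Ls,\mathbb R,h,\delta)$ is a model.

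\section{Heights of divisible points on subvarieties}

\subsection{Reduction to a limit statement}
Consider a model of $\mathsf T$ and an element $H\in\mathsf R$ larger than every integer. We write $a=o(H)$ if $a\leq H/n$ for all integers $n\geq1$. Put
\[
F:=\{z\in\Omega\mid h(z)=o(H)\},\qquad \fin:=\{z\in\Omega\mid h(z)\leq nH\text{ for some integer }n\}.
\]
By (H1) and (H3), these are algebraically closed fields containing $\oL$. The \emph{locus} of a point over $F$ is the smallest closed set defined over $F$ that contains it. The main result of this section is the following.

\begin{theorem}\label{Thm:Limit}
In an $\aleph_1$-saturated model of $\mathsf T$, let $x\in E(\Omega)$ be a point whose height $H:=h(x)$ exceeds every integer. Suppose that for each $m\geq0$ there is $y_m\in\Omega_0^d$ with $x=\phi_{t^m}(y_m)$ and $\delta(y_m)=o(H)$. Then the locus of $x$ over $F$ is $x+S$, where $S\neq0$ is a connected algebraic subgroup. If \textup{(P)} holds, then $S$ is special.
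\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Height}, assuming Theorem~\ref{Thm:Limit}]
It suffices to treat tuples $f$ of $\binom{d+D}{d}$ polynomials. Let $C_m(f,x)$ be the formula saying that $f$ vanishes on $x+\psi(\GG_a)$ for some nonzero additive map $\psi:\GG_a\to E$ of degree at most $m$. If (P) holds, we use a different formula. Fix a recursive enumeration $S_1,S_2,\dots$ of the nonzero special subgroups over $\oL$, and let $C_m(f,x)$ say that $f$ vanishes on $x+S_i$ for some $i\leq m$. Let $\Theta_m$ be the following sentence:
\begin{quote}
for all $f$ and all $y\in\Omega_0^d$, if $x=\phi_{t^m}(y)$ satisfies $f(x)=0$ and $h(x)>m(h(f)+\delta(y)+1)$, then $C_m(f,x)$.
\end{quote}

Suppose that $\mathsf T$ proves no $\Theta_m$. By the completeness theorem, each $\Theta_m$ fails in some model. A nonprincipal ultraproduct of these models is $\aleph_1$-saturated. The counterexamples give $f$ and $x$ in it such that $f(x)=0$, $h(f)=o(h(x))$, and $C_j(f,x)$ fails for every $j$. The hypotheses of Theorem~\ref{Thm:Limit} hold, because $\phi_{t^m}(y)=\phi_{t^j}(\phi_{t^{m-j}}(y))$ and $\delta(\phi_{t^{m-j}}(y))\leq\delta(y)$. As $f$ has coefficients in $F$, it vanishes on the locus $x+S$. So $C_j(f,x)$ holds for some $j$; under (P) we use here that $S$ is defined over $\oL$, by Lemma~\ref{Lem:Special}. This is a contradiction.

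Hence $\mathsf T$ proves some $\Theta_m$, and we find such an $m$ by enumerating proofs. This sentence is true in $(\oL,\Ls,\mathbb R,h,\delta)$.
\end{proof}

The rest of this section is devoted to Theorem~\ref{Thm:Limit}. Its statement is unchanged if we regard $E$ as an $\FF_p[t]$-module and replace $t,\theta$ by $t^s,\theta^s$. By Lemma~\ref{Lem:Normal}, we may therefore assume that
\[
\phi_t=u\Psi u^{-1},\qquad \Psi=\diag(\tau^{r_1},\dots,\tau^{r_d}),\qquad u\in\GL_d(\ls{\oL}{\tau^{-1}}).
\]

\subsection{The Galois representation at infinity}
Let $d_r$ be the number of indices $i$ with $r_i=r$. The centralizer of $\Psi$ in $\Mat_d(\ls{\oL}{\tau^{-1}})$ is
\[
\cB=\prod_r\cB_r,\qquad \cB_r=\Mat_{d_r}\big(\ls{\FF_{p^r}}{\tau^{-1}}\big).
\]
Sending $t$ to $\Psi$ makes $\cB$ a finite-dimensional algebra over $Q:=\ls{\FF_p}{1/t}$. Let $W$ be the group of $\sigma\in\Aut(\oL/L)$ that act on $\oF$ as an integer power $\tau^{\deg\sigma}$, and let $G=\Aut(\oL/L_0)$ be the subgroup of elements of degree zero. With $\sigma$ acting on coefficients, the formula
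\[
\rho(\sigma):=u^{-1}\sigma(u)\tau^{\deg\sigma}
\]
defines a homomorphism $\rho:W\to\cB^\times$. We call $\sigma\in W$ a \emph{Frobenius element at $a\in\oF$} if $\deg\sigma>0$ and $\sigma$ fixes a place $\fP$ of $\oL/\oF$ at which $\theta$ takes the value $a$. Below, zeros and poles of elements algebraic over $\FF_p(t)$ are places of $\overline{\FF_p(t)}\subset\oQ$.

\begin{lemma}\label{Lem:Frob}
The following holds for all but finitely many $a\in\oF$. Let $\sigma$ be a Frobenius element at $a$ of degree $n$, and let $\alpha\in\oQ$ be an eigenvalue of $\rho(\sigma)$ on $\cB_r$. Then $\alpha$ is algebraic over $\FF_p(t)$, and:
\begin{enumerate}
\item the poles of $\alpha$ are exactly the poles of $t$;
\item at each zero of $\alpha$, the value of $t$ is conjugate to $a$ over $\FF_p$;
\item if \textup{(P)} holds, then $\ord_w(\alpha)=\frac nr\ord_w(t)$ at every pole $w$ of $t$.
\end{enumerate}
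\end{lemma}

\begin{proof}
The series whose coefficients are all integral outside some finite set of places of $L$ form a division subring $\mathcal D'$ of $\ls{\oL}{\tau^{-1}}$. We first show that $u$ has entries in $\mathcal D'$. For $M$ large, put $v=u_M^{-1}u$ and $\Psi'=u_M^{-1}\phi_tu_M=v\Psi v^{-1}$. Then $\Psi'$ has entries in $\mathcal D'$, we have $\deg(\Psi-\Psi')\leq0$, and
\[
\Psi v-v\Psi=(\Psi-\Psi')v.
\]
Write $v_{ij}=\sum_lv_{ij,l}\tau^{-l}$, and compare the coefficients of $\tau^{\max(r_i,r_j)-l}$ in the entry $(i,j)$. This expresses $v_{ij,l}^{p^{r_i}}$, or $v_{ij,l}$, or their difference, as a polynomial in coefficients of $\Psi'$ and $p$-power roots of coefficients of $v$ with smaller index. By induction on $l$, the matrix $v$ is integral wherever $\Psi'$ is.

Thus, for almost all $a$, we can reduce $u$, $u^{-1}$ and $\phi_t$ modulo $\fP$. Denote reduction by a bar. The matrices $\rho(\sigma)$ and $\Psi$ have coefficients in $\oF$, and $\overline{\sigma(u)}=\tau^n\bar u\tau^{-n}$. Hence
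\begin{equation}\label{Eq:Reduction}
\rho(\sigma)=\bar u^{-1}\tau^n\bar u,\qquad \Psi=\bar u^{-1}\bar\phi_t\bar u.
\end{equation}
Finite generation of $\cM$ over $\oL[t]$ is expressed by finitely many identities. So for almost all $a$, Lemma~\ref{Lem:Normal} applies to $\bar\cM=\Mat_{1\times d}(\oF[\tau])$ and $\bar\phi_t$. Right multiplication by $\tau^n$ is an $\oF[t]$-linear endomorphism $\Pi$ of $\bar\cM$. By \eqref{Eq:Reduction}, $\rho(\sigma)$ is annihilated by the product of the $\FF_p$-conjugates of the characteristic polynomial of $\Pi$. Therefore $\alpha$ is conjugate over $\FF_p(t)$ to an eigenvalue of $\Pi$.

These eigenvalues are integral over $\FF_p[t]$. They all have absolute value greater than $1$ in an algebraic closure of $\ls{\oF}{1/t}$, since $\Pi^{-1}$ is topologically nilpotent on $\Mat_{1\times d}(\ls{\oF}{\tau^{-1}})$. This proves (1). If $\mathfrak p\in\FF_p[t]$ is the minimal polynomial of $a$, then $\partial\bar\phi_{\mathfrak p}$ is nilpotent. So a power of $\mathfrak p$ kills the cokernel of $\Pi$, which proves (2).

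If $E$ is pure, then $\Psi=\tau^r$. The matrices $\tau^{nrj}\bar\phi_t^{-nj}=\tau^{nrj}\bar u\tau^{-nrj}\bar u^{-1}$, for $j\in\mathbb Z$, have bounded degree. Thus all eigenvalues of $\Pi^rt^{-n}$ have absolute value $1$, which gives (3).

In general, under (P), the matrix $\phi_t$ is block triangular with pure diagonal blocks in suitable coordinates. Replacing $\sigma$ by a power, we may assume that it fixes these coordinates. The characteristic polynomial of $\Pi$ is then the product of those of the blocks. By the pure case, $\ord_w(\alpha)/\ord_w(t)$ does not depend on the pole $w$. By \eqref{Eq:Reduction}, the matrices $\rho(\sigma)^{rj}\tau^{-nrj}$ have bounded degree, and $\tau^r=t$ in $\cB_r$. So the ratio equals $n/r$ at the pole defined by $\oQ$.
\end{proof}

\begin{proposition}\label{Prop:Galois}
Let $G_1\subset G$ be an open subgroup. Let $\cN$ be a left $\ls{F}{\tau^{-1}}$-subspace of $\Mat_{1\times d}(\ls{F}{\tau^{-1}})$ that is stable under right multiplication by $\rho(G_1)$.
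\begin{enumerate}
\item The space $\cN$ is spanned by the vectors $\nu(\rho(\sigma)-1)$ with $\nu\in\cN$ and $\sigma\in G_1$.
\item If \textup{(P)} holds, then $\cN\Psi^N\subset\cN$ for some $N\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G_1=\Aut(\oL/L_1\oF)$ with $L_1/L$ finite separable, and put $W_1=W\cap\Aut(\oL/L_1)$. Let $V_i$ run through the composition factors of the $W_1$-modules $\cB_r\otimes_Q\oQ$, and let $r(i)$ be the corresponding value of $r$. After enlarging the constant field of $L_1$, the group $W_1$ fixes the isomorphism class of each composition factor for $G_1$. Since $W_1/G_1$ is cyclic, Clifford theory then shows that each $V_i$ is irreducible under $G_1$. By Burnside's theorem, $\rho(G_1)$ spans $\End(V_i)$. Let $\chi_i:W_1\to\oQ^\times$ be the determinant of $V_i$.

Choose Frobenius elements $\sigma,\sigma'\in W_1$ of equal degree at two nonconjugate points to which Lemma~\ref{Lem:Frob} applies, and put $\sigma_0=\sigma^{-1}\sigma'\in G_1$. By that lemma, $\chi_i(\sigma')$ has a pole, hence also a zero, and $\chi_i(\sigma)$ is a unit at this zero. Therefore
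\begin{equation}\label{Eq:Nonconstant}
\chi_i(\sigma_0)\in\overline{\FF_p(t)}\setminus\oF\quad\text{for every }i.
\end{equation}

\emph{Step 1: a ring with simple images.} Let $\cA$ be the ring of those elements of $Q[\rho(G_1)]\subset\cB$ that preserve every $\rho(G_1)$-stable subspace of $\Mat_{1\times d}(\ls{F}{\tau^{-1}})$. Let $\cA_i$ be its image in $\End(V_i)$. For $b\in\cA$, let $b^*\in Q[b]$ be the element that is zero on the generalized kernel of $b$ and inverts $b$ on the stable image of $b$. Fitting's lemma, applied to each stable subspace, shows that $b^*\in\cA$. The idempotent $bb^*=b^*b$ is nonzero on $V_i$ unless $b$ is nilpotent on $V_i$.

Let $\mathfrak a\neq0$ be a two-sided ideal of $\cA_i$. It spans $\End(V_i)$. Let $\epsilon\in\mathfrak a$ be an idempotent of maximal rank. If $\epsilon\neq1$, then $(1-\epsilon)\mathfrak a(1-\epsilon)$ contains an element of nonzero trace. By the previous paragraph, $\mathfrak a$ then contains a nonzero idempotent orthogonal to $\epsilon$, contradicting maximality. Thus $\cA_i$ is simple. Its centre $Z_i$ is a subfield of $\oQ$, and the simple ring $\cA_i\otimes_{Z_i}\oQ$ is isomorphic to $\End(V_i)$. So $\cA_i$ is a central simple $Z_i$-algebra, and the determinant on $V_i$ is its reduced norm.

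The kernel of $\cA\to\prod_i\cA_i$ consists of nilpotent elements. By \eqref{Eq:Nonconstant}, the two-sided ideal of $\cA$ generated by $\rho(\sigma_0)-1$ maps onto each $\cA_i$, so it is the unit ideal. The span $\cN'$ described in (1) is $\rho(G_1)$-stable, and this ideal annihilates the $\cA$-module $\cN/\cN'$. This proves (1).

\emph{Step 2: recovering $t$.} Assume (P). Suppose that $\cA\to\cA_i$ and $\cA\to\cA_j$ have the same kernel, where $i=j$ is allowed. Then $\dim V_i=\dim V_j$, and the induced isomorphism $Z_i\to Z_j$ carries $\chi_i|_{G_1}$ to $\chi_j|_{G_1}$. Extend it in any way to an embedding $\iota$ of $\oQ$ into a large algebraically closed field containing $\oQ$. We claim that $t':=\iota(t)$ is equal to $t$.

By \eqref{Eq:Nonconstant}, there is a relation $\Xi(t,t')=0$ with $\Xi$ an irreducible polynomial over $\FF_p$. The character $\iota\chi_i/\chi_j$ of $W_1$ is trivial on $G_1$, so
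\begin{equation}\label{Eq:Twist}
\iota\chi_i(\sigma)=\beta^{\deg\sigma}\chi_j(\sigma)\qquad(\sigma\in W_1)
\end{equation}
for some $\beta$. Evaluating at a Frobenius element shows that $\beta\in\overline{\FF_p(t)}$.

Let $\sigma\in W_1$ be a Frobenius element at $a$. For almost all $a$, the function $\beta$ is a unit at the zeros of $\chi_j(\sigma)$, so these are also zeros of $\iota\chi_i(\sigma)$. By Lemma~\ref{Lem:Frob}(2), both $t$ and $t'$ take values conjugate to $a$ there. Hence, apart from a fixed finite set, every $a\in\FF_{p^n}$ satisfies $\Xi(a,a^{p^l})=0$ for some integer $l$ with $|l|\leq n/2$. If none of these equations held identically, they would have at most $(n+1)p^{n/2}\deg\Xi$ solutions in total, which is too few for large $n$. So $t'=t^{p^l}$ for some $l\in\mathbb Z$.

Now apply \eqref{Eq:Twist} to Frobenius elements at two nonconjugate points. It shows that $\beta$ is a unit wherever $t$ is finite. At every pole $w$ of $t$, Lemma~\ref{Lem:Frob}(3) gives
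\[
\ord_w(\beta)=\dim V_i\cdot\Big(\frac{p^l}{r(i)}-\frac1{r(j)}\Big)\ord_w(t).
\]
The product formula forces $r(i)=p^lr(j)$, and then $l=0$ by (P). This proves the claim.

\emph{Step 3.} The case $i=j$ of the claim shows that $t$ is purely inseparable over $Z_i$. Choose $k$ with $t^{p^k}\in Z_i$ for all $i$. By the claim, these elements correspond to each other under all the isomorphisms $Z_i\to Z_j$ above. The Chinese remainder theorem gives $z\in\cA$ that acts as $t^{p^k}$ on every $V_i$. Then $z-t^{p^k}$ is nilpotent and $t$ is central, so $t^{p^{k+k'}}=z^{p^{k'}}\in\cA$ for $k'$ large. This proves (2).
\end{proof}

\subsection{Approximation by constants}
We return to the model of Theorem~\ref{Thm:Limit}. For a tuple $z$ over $\fin$, let $|z|\in\mathbb R$ be the standard part of $h(z)/H$. By (H1), this defines a translation-invariant metric on the $F$-vector space
\[
\cV:=\fin/F
\]
and on its powers. By saturation, $\cV$ is complete. The map $\tau$ is bijective on $\cV$, and $|Az|\leq p^{\deg A}|z|$ for every matrix $A$ over $F[\tau,\tau^{-1}]$. By continuity, $\cV$ is a vector space over $\ls{F}{\tau^{-1}}$, and the same inequality holds for matrices over this skew field.

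Put $\Omega_\infty:=\bigcap_k\Omega_k$. This is a perfect field containing $\oF$. For $0\leq k\leq\infty$, let $\cV_k\subset\cV$ be the set of classes of elements $z\in\Omega_k\cap\fin$ with $\delta(z)=o(H)$. By (H2), $\cV_k$ is a vector space over $\Ls\cap\Omega_k$. We have $\tau\cV_k=\cV_{k+1}$ and $\tau\cV_\infty=\cV_\infty$. By saturation, each $\cV_k$ is closed and $\cV_\infty=\bigcap_{k<\infty}\cV_k$.

Since $\eta\notin\Omega_0^p$, the fields $\oL=\Ls(\eta^{1/p^\infty})$ and $\Omega_0$ are linearly disjoint over $\Ls$. Moreover, $\eta$ is transcendental over $\Omega_\infty$, since otherwise $\Omega_\infty(\eta)$ would be a perfect subfield of $\Omega_0$. Hence $\oL$ and $\Omega_\infty$ are linearly disjoint over $\oF$.

\begin{lemma}\label{Lem:Relations}
Let $0\leq k\leq\infty$.
\begin{enumerate}
\item Let $\xi\in\Omega_k^n$ with $\delta(\xi)=o(H)$, and let $\Lambda$ be a matrix over $\fin$ with $\Lambda\xi=0$. Then there is $U\in\Mat_n(\Omega_k\cap\fin)$ with $\Lambda U=0$, $U\xi=\xi$ and $|U|\leq n|\Lambda|$.
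\item If $\omega_1,\dots,\omega_n\in\oL$ are linearly independent over $\Omega_k$ and $z_1,\dots,z_n\in\cV_k$, then $|z_j|\leq\kappa(1,1)(n+1)\,|\sum_i\omega_iz_i|$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is (H4), combined with saturation when $k=\infty$. For (2), choose representatives $z_i\in\Omega_k$ with $\delta(z_i)=o(H)$, and put $e=\sum\omega_iz_i$. Apply (1) to $\Lambda=(\omega_1,\dots,\omega_n,-e)$ and $\xi=(z_1,\dots,z_n,1)^{\mathrm{tr}}$. The kernel of $\Lambda$ in $\Omega_k^{n+1}$ is the line through $\xi$. So $z_j$ is a quotient of two entries of $U$, and (H3) gives the bound.
\end{proof}

The points $y_m$ are algebraic over $\oL(x)$, because $\phi_t$ is \'etale, so they lie in $\fin^d$. Put
\[
c:=u^{-1}x\in\cV^d.
\]
The class of $y_m$ is $u\Psi^{-m}c$, and it lies in $\cV_0^d$. The next lemma therefore applies to $c$. In its proof and afterwards, constants implied by $\ll$ do not depend on $m$ or on the truncation level $M$.

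\begin{lemma}\label{Lem:Constants}
If $c\in\cV^d$ satisfies $u\Psi^{-m}c\in\cV_0^d$ for all $m\geq0$, then $c\in\cV_\infty^d$.
\end{lemma}

\begin{proof}
We use induction on the number of nonzero coordinates of $c$. Let $r$ be the least $r_i$ with $c_i\neq0$. Let $c'$ be obtained from $c$ by keeping the coordinates with $r_i=r$ and setting the others to zero. Then
\[
z_m:=u\Psi^{-m}c=u\tau^{-mr}(c'+\varepsilon_m),\qquad |\varepsilon_m|\to0.
\]
It follows that
\[
|\tau^{mr}(u^{-1})_Mz_m-c'|\ll p^{-M}+|\varepsilon_m|.
\]
Fix $k$ and $M$. For $m$ large, $\tau^{mr}(u^{-1})_M$ involves only powers $\tau^j$ with $j\geq k$, and its coefficients lie in $(\Ls)^{p^k}$. It therefore maps $\cV_0^d$ into $\cV_k^d$. Since $\cV_k$ is closed, $c'\in\cV_k^d$ for every $k$. Thus $c'\in\cV_\infty^d$. If $E$ is pure, the proof ends here.

We next show that $uc'\in\cV_0^d$. The matrix $u_M$ has $O(M)$ coefficients, so we can write
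\[
u_M=u'+\sum_i\omega_iu'_i,\qquad u'_i=\sum_l\omega_{il}u_{il},
\]
with $O(M)$ terms in each sum and with the following properties. The elements $1$ and $\omega_i$ of $\oL$ are linearly independent over $\Ls$. For each $i$, the $\omega_{il}\in\Ls$ are linearly independent over $\oF$. The matrix $u'$ is over $\Ls[\tau,\tau^{-1}]$, and the $u_{il}$ are over $\oF[\tau,\tau^{-1}]$. (Here the coefficients are written on the left.)

Put $c_m=\tau^{-mr}c'\in\cV_\infty^d$. Choose $m$ so large that $|u_Mc_m-z_m|\ll p^{-mr-M}$, and so divisible that $\tau^{mr}$ commutes with every $u_{il}$. The vectors $u'c_m-z_m$ and $u_i'c_m$ lie in $\cV_0^d$. Lemma~\ref{Lem:Relations}(2) with $k=0$ gives $|u'_ic_m|\ll Mp^{-mr-M}$. The same lemma with $k=\infty$ then gives $|u_{il}c_m|\ll M^2p^{-mr-M}$. Applying $\tau^{mr}$, we obtain $|u_{il}c'|\ll M^2p^{-M}$. Hence
\[
|uc'-u'c'|\ll M^4p^{-M}.
\]
As $u'c'\in\cV_0^d$ and $\cV_0$ is closed, $uc'\in\cV_0^d$.

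The same argument applies to $\Psi^{-m}c$ in place of $c$, and gives $u\Psi^{-m}c'\in\cV_0^d$ for all $m\geq0$. So $c-c'$ satisfies the hypothesis of the lemma, and induction completes the proof.
\end{proof}

\subsection{Moving the point by Galois automorphisms}
Let $Y$ be the locus of $x$ over $F$. It is irreducible, and it has positive dimension because $|x|=1$. The following proposition is the central step of the proof.

\begin{proposition}\label{Prop:Move}
There is an open subgroup $G_1\subset G$ such that, for every $\sigma\in G_1$, some point $x_\sigma\in Y(\fin)$ has class $\sigma(u)c=u\rho(\sigma)c$ in $\cV^d$.
\end{proposition}

\begin{proof}
Let $\mathbf g$ be a column of polynomials over $F$ that defines $Y$. Let $D'$ be a bound for their degrees, and let $b$ be the tuple of their coefficients. By linear disjointness, $\Omega_\infty\Ls/\Omega_\infty L_0$ is Galois with group $G$. Its intersection with the finitely generated extension $\Omega_\infty L_0(b)$ is finite over $\Omega_\infty L_0$. So there is an open subgroup $G_1$ whose elements extend to field automorphisms of $\Omega$ that fix $\Omega_\infty$ and $b$. Fix $\sigma\in G_1$ and such an extension. It need not preserve heights.

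By Lemma~\ref{Lem:Constants}, $c$ has a representative $\tilde c\in\Omega_\infty^d$ with $\delta(\tilde c)=o(H)$. For $M\geq1$, put
\[
e:=x-u_M\tilde c,\qquad\text{so that}\qquad |e|\ll p^{-M}.
\]
Let $\mathbf m(Z')$ be the column of monomials of degree at most $D'$ in $d$ variables $Z'$. Write $\mathbf g(Z'+Z)=B(Z)\mathbf m(Z')$, where $B$ is a matrix of polynomials in $Z$ of degree at most $D'$ with coefficients in $\FF_p[b]$. Let $\xi$ be the column of monomials of degree at most $D'$ in the coordinates of the vectors $\tau^j\tilde c$, for $-M\leq j\leq\deg u$. Its length is $\ll M^{D'}$, its entries lie in $\Omega_\infty$, and $\delta(\xi)=o(H)$. There is a matrix $A$ over $\oL$ with $\mathbf m(u_M\tilde c)=A\xi$.

The equation $\mathbf g(x)=0$ reads $B(e)A\xi=0$, and $|B(e)A|\leq D'|e|$ by (H1). Lemma~\ref{Lem:Relations}(1) gives a matrix $U$ over $\Omega_\infty$ with
\[
B(e)AU=0,\qquad U\xi=\xi,\qquad |U|\ll M^{D'}p^{-M}.
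\]
Applying $\sigma$ to the first equation shows that the system
\[
B(Z)\,\sigma(A)\,U=0
\]
has the solution $Z=\sigma(e)$. This system has $d$ unknowns and degree at most $D'$. Its coefficients are linear forms over $F$ in the entries of $U$. By (H1) and (H3), it has a solution $e'$ with $|e'|\ll M^{D'}p^{-M}$. Multiplying by $\xi=\sigma(\xi)$, we find
\[
0=B(e')\sigma(A)\xi=B(e')\mathbf m(\sigma(u_M)\tilde c)=\mathbf g(\sigma(u_M)\tilde c+e').
\]
As $M\to\infty$, we obtain points of $Y$ whose classes tend to $\sigma(u)c$. By saturation, some point of $Y$ has exactly this class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Limit}]
Let $S$ be the stabilizer of $Y$ under translation. It is a closed subgroup defined over $F$. If $e\in F^d$ and $x+e\in Y$, then $Y-e$ is defined over $F$ and contains $x$. It therefore contains $Y$, so $e\in S$. By saturation, there is a rational number $\varepsilon>0$ such that
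\[
x+e\in Y\ \text{ and }\ h(e)\leq\varepsilon H\quad\Longrightarrow\quad e\in S.
\]
Shrink the group $G_1$ of Proposition~\ref{Prop:Move} so that it fixes $u_M$ for some large $M$. Then $|x_\sigma-x|<\varepsilon$, and hence $x_\sigma-x\in S$, for all $\sigma\in G_1$.

Consider the subspace
\[
\cN:=\{\nu\in\Mat_{1\times d}(\ls{F}{\tau^{-1}})\mid \nu(\rho(\sigma)-1)c=0\text{ for all }\sigma\in G_1\}.
\]
It is stable under $\rho(G_1)$, because $\rho(\sigma')(\rho(\sigma)-1)=(\rho(\sigma'\sigma)-1)-(\rho(\sigma')-1)$. By Proposition~\ref{Prop:Galois}(1), we have $\nu c=0$ for every $\nu\in\cN$.

The group $S$ is the common kernel of the additive polynomials $\mu\in\Mat_{1\times d}(F[\tau])$ that vanish on it. For such a $\mu$, the equations $\mu(x_\sigma-x)=0$ say that $\mu u\in\cN$. Therefore $\mu uc=0$, that is, $\mu(x)\in F$. So $\mu$ is constant on $Y$. It follows that $Y\subset x+S$, and hence $Y=x+S$. In particular, $S$ is connected and nonzero.

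If (P) holds, Proposition~\ref{Prop:Galois}(2) gives $N\geq1$ with $\mu u\Psi^N\in\cN$ for all these $\mu$. Since $\mu u\Psi^N=\mu\phi_{t^N}u$, we get $\mu(\phi_{t^N}(x))\in F$. Thus $\mu\phi_{t^N}$ is constant on $Y$ and vanishes on $S$. This shows that $\phi_{t^N}(S)\subset S$.
\end{proof}

\section{Algorithms and examples}

\subsection{Computing the set of solutions}
The algorithm of \cite{CHN26} decides whether a given point $x$ lies in $\Gamma$. Indeed, this happens exactly when the relation module of $P_1,\dots,P_\ell,x$ contains a vector with last coordinate $1$. Such a vector also expresses $x$ in terms of the $P_j$.

\begin{proof}[Proof of Corollary~\ref{Cor:Height}]
For a point $P_0$, the set $X-P_0$ is defined by polynomials of degree at most $D$ and height at most $h(f)+Dh(P_0)$. If $x=P_0+\phi_{t^m}(y)\in X^\circ$ with $y$ separable, then Theorem~\ref{Thm:Height} gives
\begin{equation}\label{Eq:Translate}
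h(x-P_0)\leq m\big(h(f)+Dh(P_0)+\delta(y)+1\big).
\end{equation}
Part (1) follows, because $E(L')$ has only finitely many points of bounded height.

For (2), write $x=\sum\phi_{a_j}(P_j)$ and $a_j=t^mb_j+b'_j$ with $\deg b'_j<m$. Take $y=\sum\phi_{b_j}(P_j)$ and $P_0=\sum\phi_{b'_j}(P_j)$. Then $\delta(y)\leq\delta(P)$. By (H1), $h(P_0)\leq C'(h(P)+1)$, where $C'$ is computed from the finitely many $\phi_b$ with $\deg b<m$. Now apply \eqref{Eq:Translate}.

For (3), enlarge $L$ so that $\Gamma\subset E(L)$, and compute the bound in (2) for the enlarged field. Under (P), every point of $X$ that lies on a translate of a nonzero special subgroup in $X$ can be handled by Theorem~\ref{Thm:Algorithm}, proved below from (2) alone; finiteness holds by (1) and \eqref{Eq:Translate} applied over the original field to the finitely many classes modulo $\phi_{t^m}$, once the $P_j$ are separable. In all cases we take $X^\circ$ with respect to a field $L$ containing the coordinates of the $P_j$. We then list the points of $E(L)$ that satisfy the bound in (2), and test each for membership in $X$ and in $\Gamma$.
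\end{proof}

\medskip
\noindent\textbf{Algorithm 1} (computing $X\cap\Gamma$).

\noindent\emph{Input:} a $t$-module $E$ satisfying (P), generators of $\Gamma$, and equations for $X$.

\noindent\emph{Output:} pairs $(x_i,S_i)$ as in Theorem~\ref{Thm:Algorithm}.
\begin{enumerate}
\item If $E=0$, output $(0,0)$ when $X\neq\emptyset$, and stop. Otherwise enlarge $L$ so that $\Gamma\subset E(L)$.
\item Compute $m$ and the finite list of special subgroups in Theorem~\ref{Thm:Height}.
\item List the points $x\in E(L)$ that satisfy the bound in Corollary~\ref{Cor:Height}(2). Output $(x,0)$ for each one that lies in $X\cap\Gamma$.
\item For each $S$ in the list of Step 2, compute the closed set $X_S=\{x\mid x+S\subset X\}$ and the quotient map $\pi:E\to E/S$. Run the algorithm on the $\FF_p[t^{N_0}]$-module $E/S$, with the module $\pi(\Gamma)$ and the closed set $\pi(X_S)$.
\item For each pair $(\bar x,\bar S)$ obtained in Step 4, output $(x,\pi^{-1}(\bar S))$, where $x\in\Gamma$ is a lift of $\bar x$.
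\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Thm:Algorithm}]
By Lemma~\ref{Lem:Special}, the input of each recursive call satisfies (P) and has smaller dimension. The module $\pi(\Gamma)$ is generated by the points $\pi(\phi_{\zeta t^n}(P_j))$, where $0\leq n<N_0$ and $\zeta$ runs through an $\FF_p$-basis of $\FF_q$. So the algorithm terminates.

By Corollary~\ref{Cor:Height}(2), every point of $X\cap\Gamma$ is either found in Step 3 or lies in some $X_S=\pi^{-1}(\pi(X_S))$. The subgroups $\pi^{-1}(\bar S)$ are connected and stable under a power of $t$, hence special. Correctness follows by induction on the dimension.

Finally, the $A_0$-module $\mathcal R(S_i)$ is the relation module of the images of the points $\phi_{\zeta t^n}(P_j)$ in $E/S_i$. It is therefore computed by \cite{CHN26}. The set $\mathcal R(X)$ is the union of the translates of the $\mathcal R(S_i)$ by coefficient vectors of the $x_i$.
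\end{proof}

\subsection{Examples}

\begin{example}
Let $\psi\neq\psi'$ be Drinfeld modules of the same rank over $L$. Their product is pure. By Lemma~\ref{Lem:Special}, the diagonal is not special. Corollary~\ref{Cor:Height}(1) therefore gives a computable $m$ such that $\psi_{t^m}(L)\cap\psi'_{t^m}(L)$ is finite, although both groups have infinite rank.
\end{example}

\begin{example}
The $t$-module attached to a Carlitz multiple polylogarithm of index $(s_1,\dots,s_r)$ is an iterated extension of the tensor powers $\mathbf C^{\otimes d_i}$ of the Carlitz module, where $d_i=s_i+\cdots+s_r$; see \cite[\S4.2]{CHN26}. Theorem~\ref{Thm:Height} applies to all of these $t$-modules. Theorem~\ref{Thm:Algorithm} applies whenever no quotient $d_i/d_j$ with $i<j$ is a power of $p$.
\end{example}

\begin{example}
The condition on the weights cannot be dropped from Theorem~\ref{Thm:Algorithm}. The following example is taken from \cite[Ex.~3.5]{BNS26}. Let $q=p$, and consider $\psi_t=(\theta^{1/p}+\tau)^p$ and the Carlitz module $[t]=\theta+\tau$. Then $\tau\psi_t=[t^p]\tau$. The graph $X$ of $\tau$ in the product of these two Drinfeld modules is not special. If $P$ is a nontorsion point of $\psi$, then $X$ contains the infinitely many points $(\psi_{t^n}(P),[t^{pn}](P^p))$ of the module generated by $(P,0)$ and $(0,P^p)$.
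\end{example}

\begin{example}\label{Ex:Denef}
For the non-abelian $t$-module $\phi_t=\theta\,\mathrm{Id}_d$, the standard basis generates $\Gamma=\FF_q[\theta]^d$. Deciding whether $X\cap\Gamma$ is empty, for all $d$ and $X$, is Hilbert's tenth problem over $\FF_q[\theta]$. Denef \cite{Den79} proved that this is undecidable. Thus, unlike the linear problem, the polynomial problem has no algorithm valid for all $t$-modules.
\end{example}

\begin{thebibliography}{vdDS84}
\bibitem[AB12]{AB12} B.~Adamczewski and J.~P. Bell, \emph{On vanishing coefficients of algebraic power series over fields of positive characteristic}, Invent. Math. 187 (2012).
\bibitem[And86]{And86} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986), 457--502.
\bibitem[BGM20]{BGM20} J.~Bell, D.~Ghioca and R.~Moosa, \emph{Effective isotrivial Mordell--Lang in positive characteristic}, arXiv:2010.08579.
\bibitem[BH22]{BH22} I.~Ben Yaacov and E.~Hrushovski, \emph{Globally valued function fields: existential closure}, preprint, 2022.
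\bibitem[BNS26]{BNS26} G.~Binyamini, D.~Novikov and F.~M. Saettone, \emph{The Pila--Zannier strategy for Drinfeld modules and Drinfeld modular curves}, arXiv:2607.19952.
\bibitem[CHN26]{CHN26} Y.-T. Chen, W.-C. Huang and C.~Namoijam, \emph{Linear equations on $t$-modules}, arXiv:2606.29688.
\bibitem[Dem15]{Dem15} L.~Demangos, \emph{Some examples toward a Manin--Mumford conjecture for $T$-modules}, arXiv:1501.05408.
\bibitem[Den79]{Den79} J.~Denef, \emph{The Diophantine problem for polynomial rings of positive characteristic}, Logic Colloquium '78, North-Holland, 1979, 131--145.
\bibitem[Den92]{Den92} L.~Denis, \emph{G\'eom\'etrie diophantienne sur les modules de Drinfel'd}, The arithmetic of function fields, de Gruyter, 1992, 285--302.
\bibitem[DM12]{DM12} H.~Derksen and D.~Masser, \emph{Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. London Math. Soc. 104 (2012).
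\bibitem[vdDS84]{vdDS84} L.~van den Dries and K.~Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984), 77--91.
\bibitem[Fal94]{Fal94} G.~Faltings, \emph{The general case of S.~Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.
\bibitem[Ghi05]{Ghi05} D.~Ghioca, \emph{The Mordell--Lang theorem for Drinfeld modules}, Int. Math. Res. Not. 2005, no.~53, 3273--3307.
\bibitem[Ghi10]{Ghi10} D.~Ghioca, \emph{Towards the full Mordell--Lang conjecture for Drinfeld modules}, Canad. Math. Bull. 53 (2010).
\bibitem[GT08]{GT08} D.~Ghioca and T.~J. Tucker, \emph{A dynamical version of the Mordell--Lang conjecture for the additive group}, Compos. Math. 144 (2008).
\bibitem[Hru96]{Hru96} E.~Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. 9 (1996), 667--690.
\bibitem[Lau96]{Lau96} G.~Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I}, Cambridge University Press, 1996.
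\bibitem[Mas88]{Mas88} D.~W. Masser, \emph{Linear relations on algebraic groups}, New advances in transcendence theory, Cambridge University Press, 1988, 248--262.
\bibitem[Mau21]{Mau21} A.~Maurischat, \emph{Abelian equals A-finite for Anderson A-modules}, arXiv:2110.11114.
\bibitem[MP25]{MP25} M.~Mornev and R.~Pink, \emph{Weil representations associated to isocrystals over function fields}, arXiv:2507.20807.
\bibitem[Mum65]{Mum65} D.~Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965), 1007--1016.
\bibitem[Poo95]{Poo95} B.~Poonen, \emph{Local height functions and the Mordell--Weil theorem for Drinfeld modules}, Compos. Math. 97 (1995), 349--368.
\bibitem[Sae26]{Sae26} F.~M. Saettone, \emph{Manin--Mumford for Anderson modules}, arXiv:2612.42891.
\bibitem[Sca02]{Sca02} T.~Scanlon, \emph{Diophantine geometry of the torsion of a Drinfeld module}, J. Number Theory 97 (2002), 10--25.
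\bibitem[Voj96]{Voj96} P.~Vojta, \emph{Integral points on subvarieties of semiabelian varieties, I}, Invent. Math. 126 (1996), 133--181.
\bibitem[Zyw16]{Zyw16} D.~Zywina, \emph{The Sato--Tate law for Drinfeld modules}, Trans. Amer. Math. Soc. 368 (2016).
\end{thebibliography}

\end{document}
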